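\documentclass[aip,pof,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Density evolution at fluid--fluid interfaces with excess volume:
global solutions at arbitrary density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluids generally change volume when they mix, but the existence theory for quasi-incompressible interfaces assumes that volumes add. We study a closed system, built on a generalized Gibbs--Duhem relation, in which the excess volume is an arbitrary smooth function of the composition. We prove that it has global weak solutions in two and three dimensions, for any density ratio and any initial energy, provided that the species masses avoid an explicitly described set of measure zero. Binary mixtures with monotone density need no regularization, and neither does a class of mixtures with more species. With any positive microviscosity, the result holds for all numbers of species and also for nonmonotone densities. A counterexample shows that the condition on the masses cannot be dropped.
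\end{abstract}

\maketitle

\section{Introduction}

Incompressible mixtures are usually described by the additive volume law
\begin{equation}
 \sum_{i=1}^K V_i\rho_i=1,
 \label{eq:additive}
\end{equation}
where $\rho_i$ is the partial mass density of species $i$ and the specific volumes $V_i$ are constants. Real mixtures, such as water and ethanol, have an excess volume, so that the $V_i$ depend on the composition. This matters inside a diffuse interface, where the composition changes from one bulk value to another.

Wang~\cite{wang2026,wang2024} has stressed this point for the water--air interface, whose density ratio is about 1000. Reference~\onlinecite{wang2026} adds a kinetic term to the Gibbs--Duhem relation and infers an equation for the density. That equation prescribes the vector $\bu\,\dd\rho/\dd t$, and so places several conditions on one scalar rate. It is tested in limiting cases, but the resulting system is not shown to have solutions.

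Closed models that admit a nonadditive law go back to Lowengrub and Truskinovsky~\cite{lt} and, for several species, to T\'oth~\cite{toth}. The existence theorems known to us for such models all assume additivity. Abels~\cite{abels} constructed global weak solutions for two species with a modified gradient energy. Fei, Fei, Liu, and Wu~\cite{fei} recently treated the usual square-gradient energy, for two species on the torus, with viscosity proportional to density and a potential that blows up at the pure phases. Additive mixtures without capillarity are studied in Refs.~\onlinecite{flm,druet}. Nonlinear density functions occur in a model with solenoidal velocity~\cite{ab}, but there they produce a source term in the mass balance.

Excess volume raises two new difficulties. The first is that the mean pressure is no longer a free constant. It is the multiplier that makes the given masses fill the container, and the dissipation does not bound it. The second is that the pressure, which is only a distribution in time, multiplies a nonlinear function of the composition. Convexity offers no help: Bothe, Dreyer, and Druet~\cite{bdd} showed that an incompressible mixture whose local free energy is convex at all pressures must be additive.

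In this work, we overcome both difficulties and prove global existence for a system that conserves every species mass and contains a scalar density equation with excess volume (Theorem~\ref{thm:main}). The mean pressure is controlled through a geometric condition on the masses. This condition holds for almost all masses (Proposition~\ref{prop:null}), and without it global solutions may fail to exist (Theorem~\ref{thm:non}).

\section{Setup and concept}

An isothermal mixture of $K\ge2$ species fills a bounded, connected, smooth domain $\Omega\subset\RR^d$, $d=2,3$, with boundary $\Gamma$ and normal $\mathbf n$. A bar denotes the mean over $\Omega$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. The barycentric velocity is $\bu$, and a dot stands for $\partial_t+\bu\cdot\nabla$. The composition lies in the simplex
\[
 \Sigma=\{\phi\in\RR^K:\ \phi_i\ge0,\ \one\cdot\phi=1\},\qquad \one=(1,\dots,1).
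\]
We write $H=\one^\perp$ and let $P$ be the orthogonal projection onto $H$.

The volume law is
\begin{equation}
 R(\phi)=(\rho_1,\dots,\rho_K),\qquad \rho_i=\phi_i\,r_i(\phi),\qquad \rho=\one\cdot R,
\end{equation}
with positive functions $r_i\in C^\infty(\Sigma)$. The $\phi_i$ may be volume fractions that absorb the excess volume, as in Ref.~\onlinecite{wang2026}. They may also be mass fractions, in which case $R=\phi/v(\phi)$ with the measured specific volume $v$.

We assume that the derivative $DR(\phi):H\to\RR^K$ is injective and that its range does not contain $R(\phi)$. This says that the mass fractions are local coordinates, and it is automatic for $R=\phi/v$. The partial specific volumes $V(\phi)\in\RR^K$ are then defined by
\begin{equation}
 V\cdot R=1,\qquad DR^{T}V=0,
 \label{eq:V}
\end{equation}
and $V$ spans the kernel of $DR^T$. The law is additive exactly when $V$ is constant.

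A \emph{configuration} is a map $\phi\in H^1(\Omega;\Sigma)$, and its \emph{mass vector} is $m=\overline{R(\phi)}$. We call a configuration \emph{rigid} if each species has the same partial specific volume wherever it is present. This means that, for some $W\in\RR^K$, almost all values of $\phi$ lie in the compact set
\[
 \Sigma_W=\{\phi\in\Sigma:\ V_i(\phi)=W_i\ \text{whenever}\ \phi_i>0\}.
\]
A mass vector is \emph{exceptional} if some rigid configuration has it.

\section{Theory}

The energy is
\begin{equation}
 E=\int_\Omega\Big(\tfrac12\rho|\bu|^2+F\Big),\qquad
 F=f_0(\phi)-\tfrac L2|\phi|^2+\tfrac12\kappa\nabla\phi:\nabla\phi .
\end{equation}
Here $L\ge0$, and $\kappa$ is a constant, symmetric, positive definite operator on $H$. The function $f_0$ is convex and continuous on $\Sigma$ and equals $+\infty$ outside. Flory--Huggins and obstacle potentials are included. The governing equations are
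\begin{align}
 &\partial_tR+\nabla\cdot(R\otimes\bu)=\nabla\cdot J, && J=M(\phi)\nabla\mu,\label{eq:mass}\\
 &\beta\dot\phi-\kappa\Delta\phi-LP\phi+\xi=DR^T\mu, && \xi\in\partial f_0(\phi)\subset H,\label{eq:chem}\\
 &\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu+\mathsf C)+\nabla p=\nabla\cdot\mathsf S, && p=R\cdot\mu-F.\label{eq:mom}
\end{align}
The chemical potentials are split as $\mu=\nu+q\one$ with $\nu=P\mu$. The mobility $M$ is continuous, symmetric, and positive definite on $H$, with $M\one=0$. Thus $J=M\nabla\nu$ and $\sum_iJ_i=0$. The constant $\beta\ge0$ is Gurtin's microviscosity~\cite{gurtin}. The stresses are
\[
 \mathsf C_{kl}=\kappa\,\partial_k\phi\cdot\partial_l\phi,\qquad
 \mathsf S=\eta(\phi)(\nabla\bu+\nabla\bu^T)+\tilde\eta(\phi)(\nabla\cdot\bu)\mathsf I,
\]
with continuous viscosities satisfying $\eta>0$ and $2\eta+d\tilde\eta>0$.

On $\Gamma$ we impose $\bu\cdot\mathbf n=0$, $J\mathbf n=0$, $\partial_{\mathbf n}\phi=0$, and Navier slip with friction $\gamma>0$. By Korn's inequality, the form
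\[
 \mathfrak a(\bu,\bw)=\int_\Omega\mathsf S:\nabla\bw+\gamma\int_\Gamma\bu\cdot\bw
\]
is coercive on $H^1$, uniformly in $\phi$.

The Gibbs--Duhem relation with kinetic and gradient terms is classical for smooth fields~\cite{cl,amw}. We need it for nonsmooth $f_0$.

\begin{lemma}\label{lem:GD}
Let $\phi\in H^2(\Omega;\Sigma)$ and $g,\xi,\mu\in L^2$ satisfy Eq.~\eqref{eq:chem} with $g$ in place of $\beta\dot\phi$. Then
\begin{equation}
 \mu\cdot\partial_kR=g\cdot\partial_k\phi+\partial_kF-(\nabla\cdot\mathsf C)_k\quad\text{in }L^1(\Omega).
 \label{eq:GD0}
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $f_0(\phi(x'))-f_0(\phi(x))$ lies between $\xi(x)\cdot(\phi(x')-\phi(x))$ and $\xi(x')\cdot(\phi(x')-\phi(x))$. Difference quotients therefore give $\partial_kf_0(\phi)=\xi\cdot\partial_k\phi$. Now multiply Eq.~\eqref{eq:chem} by $\partial_k\phi$ and use $(\nabla\cdot\mathsf C)_k=\kappa\Delta\phi\cdot\partial_k\phi+\frac12\partial_k(\kappa\nabla\phi:\nabla\phi)$.
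\end{proof}

For smooth fields, and with the laboratory-frame potentials $\tilde\mu_i=\mu_i-|\bu|^2/2$, Eq.~\eqref{eq:GD0} becomes
\begin{equation}
 \nabla p+\nabla\cdot\mathsf C=\sum_i\rho_i\nabla\tilde\mu_i+\sum_k\rho u_k\nabla u_k+\beta\sum_i\dot\phi_i\nabla\phi_i .
 \label{eq:GD}
\end{equation}
Hence Eq.~\eqref{eq:mom} is equivalent to the balance per unit mass
\[
 \partial_t\bu+\nabla q+\bu\cdot\nabla\bu+\frac1\rho\sum_i(\rho_i\nabla\nu_i+\beta\dot\phi_i\nabla\phi_i)-\frac1\rho\nabla\cdot\mathsf S=0 .
\]
We denote the weak form of its last three terms by
\[
 \mathcal R[\bw]=\int_\Omega\Big(\bu\cdot\nabla\bu+\frac1\rho\sum_i(\rho_i\nabla\nu_i+\beta\dot\phi_i\nabla\phi_i)\Big)\cdot\bw+\mathfrak a(\bu,\bw/\rho).
\]
Multiplying Eq.~\eqref{eq:mass} by $\one$ and by $V$ gives the density evolution equation
\begin{equation}
 \dot\rho=-\rho\nabla\cdot\bu=-\rho\,\nabla\cdot\sum_iV_iJ_i+\rho\sum_iJ_i\cdot\nabla V_i .
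 \label{eq:density}
\end{equation}
It is scalar and Galilean invariant. Its last term is the effect of excess volume.

We next define weak solutions. Let $X=W^{1,4}(\Omega)$. This is a reflexive Banach algebra contained in $L^\infty$, and $H^2$ embeds compactly in it. We write $L^r(Y)=L^r(0,T;Y)$, where $T$ is arbitrary, and $\iint$ for space--time integrals. The Helmholtz decomposition is $\bu=\mathbb P\bu+\nabla\Phi$ with $\bar\Phi=0$, and $\Phi_0$ is the potential of the initial velocity $\bu_0$.

A \emph{global weak solution} consists of $\phi$, $\bu$, and $\mu=\alpha+\partial_t\Theta$ with the following regularity:
\begin{itemize}
\item $\phi\in C([0,T];L^2)\cap L^\infty(H^1)$ is $\Sigma$-valued, $\phi(0)=\phi_0$, $\beta\dot\phi\in L^2(L^2)$, and $\partial_t[h(x,t,\phi)]\in L^2(X')$ for all smooth $h$;
\item $\bu\in L^\infty(L^2)\cap L^2(H^1)$ is tangential on $\Gamma$;
\item $\alpha\in L^2(L^{4/3})$, $P\alpha\in L^2(H^1)$, $\Theta\in L^2(H^2)$, and $P\Theta$ does not depend on $x$, so that $\nabla\nu=\nabla P\alpha$.
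\end{itemize}
The term $\partial_t\Theta$ allows for pressure impulses. On functions $y=h(x,t,\phi)$ that vanish for large $t$, the potentials act by
\begin{equation}
 \langle\mu,y\rangle=\iint\alpha\cdot y-\int\langle\partial_ty,\Theta\rangle_{X',X}\,\dd t+\int_\Omega\Phi_0\,\one\cdot y(0).
 \label{eq:pair}
\end{equation}
The test functions $\chi,\bw,\zeta$ below are smooth and vanish for large $t$, with $\bw$ tangential and $\zeta=\zeta(t)\ge0$. We require the balances
\begin{gather}
 \iint\big[R\cdot\partial_t\chi+(R\otimes\bu-J):\nabla\chi\big]+\int_\Omega R(\phi_0)\cdot\chi(0)=0,\label{eq:W1}\\
 \int\mathcal R[\bw]\,\dd t-\iint\bu\cdot\partial_t\bw-\int_\Omega\bu_0\cdot\bw(0)=\frac1K\langle\mu,\one\,\nabla\cdot\bw\rangle .\label{eq:W2}
\end{gather}
For $\nabla\cdot\bw=0$ we also require the conservative momentum balance
\begin{equation}
 \int\mathfrak a(\bu,\bw)\,\dd t-\iint\big[\rho\bu\cdot\partial_t\bw+(\rho\bu\otimes\bu+\mathsf C):\nabla\bw\big]=\int_\Omega\rho(\phi_0)\bu_0\cdot\bw(0).
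 \label{eq:W3}
\end{equation}
Equation~\eqref{eq:chem} is imposed as a variational inequality: for every $\psi=G(x,t,\phi)$ with $G$ smooth and $\Sigma$-valued,
\begin{multline}
 \iint\zeta\big[(\beta\dot\phi-L\phi)\cdot(\psi-\phi)+\kappa\nabla\phi:\nabla(\psi-\phi)+f_0(\psi)-f_0(\phi)\big]\\
 \ge\langle\mu,\zeta DR(\phi)(\psi-\phi)\rangle .
 \label{eq:W4}
\end{multline}
Finally, with $E_0$ the energy of the data, we require for almost every $t$ that
\begin{equation}
 E(t)+\int_0^t\Big[\mathfrak a(\bu,\bu)+\int_\Omega\big(J:\nabla\nu+\beta|\dot\phi|^2\big)\Big]\le E_0 .
 \label{eq:W5}
\end{equation}

\section{Results and discussion}

\subsection{Global existence}

\begin{theorem}\label{thm:main}
Let $\bu_0\in L^2(\Omega)$, and let $\phi_0$ be a configuration whose mass vector $m$ has positive entries and is not exceptional. Assume one of the following:
\begin{itemize}
\item[(a)] $\beta>0$;
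\item[(b)] $\beta=0$, $K=2$, and $D\rho\ne0$ on $\Sigma$;
\item[(c)] $\beta=0$, $K\ge3$, $D\rho\neq0$ on $\Sigma$, and no configuration with mass vector $m$ has almost all values of $PV(\phi)$ on one line through the origin.
\end{itemize}
Then a global weak solution exists. Its density lies between $\min_\Sigma\rho>0$ and $\max_\Sigma\rho$. It satisfies Eq.~\eqref{eq:density} in the sense that $\dot\rho=-\rho\nabla\cdot\bu\in L^2(\Omega\times(0,\infty))$ and
\begin{equation}
 \iint\dot\rho\,g=\sum_i\iint J_i\cdot\nabla(g\rho V_i)
 \label{eq:densweak}
\end{equation}
for all smooth $g$ that vanish for large $t$.
\end{theorem}

No smallness is assumed for the data, the density contrast, or the excess volume. Before the proof, we examine the hypothesis on the masses.

\subsection{Exceptional masses}

The next lemma says that admissible variations of a nonrigid configuration can move its masses in every direction. In optimization, such a property is known as a constraint qualification~\cite{zk}.

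\begin{lemma}\label{lem:cone}
Let $\mathcal K$ be an $L^2$-compact set of nonrigid configurations with positive masses. There are smooth maps $\psi_1,\dots,\psi_n$ from the closure of $\Omega$ to the relative interior of $\Sigma$ such that, for every $\phi\in\mathcal K$, the $K\times n$ matrix $b(\phi)$ with columns
\[
 b_l(\phi)=\int_\Omega DR(\phi)(\psi_l-\phi)
\]
belongs to the open set $\mathcal O=\{b:\ 0\in\operatorname{int}\operatorname{conv}(b_1,\dots,b_n)\}$. Moreover, there are smooth functions $\theta_l\ge1$ on $\mathcal O$ with $\sum_l\theta_l(b)\,b_l=0$.
\end{lemma}

\begin{proof}
Fix $\phi\in\mathcal K$. As $\psi$ runs through the smooth interior-valued maps, the vectors $\int DR(\phi)(\psi-\phi)$ form a convex set. Suppose that $0$ is not an interior point. Then some $a\ne0$ has a nonpositive product with all these vectors. Such $\psi$ are dense in $L^1(\Omega;\Sigma)$, so for almost every $x$,
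\[
 a\cdot DR(\phi(x))(z-\phi(x))\le0\qquad\text{for all }z\in\Sigma .
\]
Thus $DR^Ta$ is orthogonal to the smallest face of $\Sigma$ containing $\phi(x)$. The derivatives of $\phi$ are tangent to this face, because $\nabla\phi_i=0$ almost everywhere on $\{\phi_i=0\}$. Hence $a\cdot R(\phi)$ equals a constant $c$.

The vector $a-cV(\phi(x))$ is therefore orthogonal to $R(\phi(x))$ and to the image under $DR$ of the tangent space of the face. By counting dimensions, these vectors span the coordinate subspace of the species present at $x$. So $a_i=cV_i(\phi(x))$ whenever $\phi_i(x)>0$. Every species is present somewhere and $a\ne0$, which forces $c\ne0$. Then $\phi$ is rigid with $W=a/c$, a contradiction.

Finitely many $\psi_l$ thus serve for $\phi$, and by continuity they serve for an $L^2$-neighborhood of $\phi$. Compactness of $\mathcal K$ gives the first claim.

For $b^*\in\mathcal O$, a small multiple of each $-b^*_l$ is a convex combination of the columns. Hence $b^*\theta^*=0$ for some $\theta^*$ with all entries greater than one. Near $b^*$, take $\theta(b)=\theta^*-b^T(bb^T)^{-1}b\theta^*$. A partition of unity joins these local choices.
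\end{proof}

\begin{proposition}\label{prop:null}
(i) The exceptional mass vectors form a Lebesgue null set in $\RR^K$. Every nonrigid configuration with positive masses is an $H^1$-limit of configurations with nonexceptional masses.

(ii) For $K=2$, $m$ is exceptional if and only if $m\in R(\Sigma)$, that is, if the uniformly mixed fluid would exactly fill $\Omega$.

(iii) If $R=\phi/v(\phi)$ with $v$ strictly convex or strictly concave, then every nonconstant configuration has nonexceptional masses.
\end{proposition}

\begin{proof}
(i) By Carath\'eodory's theorem, an exceptional $m$ equals $\sum_{j=0}^Ks_jR(\phi^j)$ with $\sum_js_j=1$ and all $\phi^j$ in one set $\Sigma_W$. Regard this sum as a smooth function of $s$, in the hyperplane $\sum_js_j=1$, and of the $\phi^j$, each in its relatively open face. By Eq.~\eqref{eq:V}, $W\cdot R(\phi^j)=1$, and $W\cdot DR(\phi^j)z=0$ for $z$ tangent to the face. So $W\ne0$ annihilates the range of the differential, and $m$ is a critical value. There are finitely many choices of faces, and Sard's theorem gives the first statement.

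For the second, use Lemma~\ref{lem:cone}. The mass vector of $\phi+\sum_ls_l(\psi_l-\phi)$ is a submersion as a function of small $s_l>0$. It therefore avoids a given null set for almost all such $s$.

(ii) The essential range of an $H^1$ function on $\Omega$ is an interval. For a rigid configuration, $R$ maps this interval into the line $W\cdot R=1$. The image is a segment, and so it contains $m$. Conversely, constant configurations are rigid.

(iii) Here Eq.~\eqref{eq:V} gives $PV=Dv$. Hence $\Sigma_W$ meets each open face in at most one point. Rigid configurations are then constant, and exceptional vectors lie in $R(\Sigma)$. For nonconstant $\phi$, Jensen's inequality with weight $\rho$ gives $v(m/\bar\rho)\ne1/\bar\rho$, so that $m\notin R(\Sigma)$.
\end{proof}

Every nonadditive law has nonrigid configurations, namely the interior-valued ones on which $V$ is not constant. As a concrete example, take a positive quadratic law
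\[
 v(\phi)=v^0\cdot\phi+\varkappa\sum_{i<j}\phi_i\phi_j,\qquad 0<|\varkappa|\le|Pv^0| .
\]
Then $PV=Dv=Pv^0-\varkappa P\phi$ never vanishes, and part (iii) applies. For $K=2$, Theorem~\ref{thm:main} covers \emph{all} nonconstant $\phi_0$ with $\beta=0$, however large the ratio $v^0_2/v^0_1$ is.

For $K\ge3$, the excess volume fraction $1-v^0\cdot R(\phi)$ has one sign and vanishes only at the vertices of $\Sigma$. Suppose that all $m_i\ge\delta$ and that $|1-v^0\cdot m|$ is small enough in terms of $\delta$. Every configuration with these masses is then close to each vertex on a set of positive measure. The values of $PV$ at the vertices are not collinear, so (c) holds. This covers $K$ pure phases separated by sufficiently thin interfaces, again with $\beta=0$.

\subsection{Proof of global existence}

We use the following compactness theorem of Simon~\cite{simon}. Let $Y_0\subset Y\subset Y_1$ be Banach spaces, the first embedding being compact. A set bounded in $L^2(Y_0)$, with time derivatives bounded in $L^1(Y_1)$, is relatively compact in $L^2(Y)$. If the bounds hold in $L^\infty(Y_0)$ and $L^2(Y_1)$, it is relatively compact in $C([0,T];Y)$.

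The starting point is a penalized system, which is solved in Appendix~A.

\begin{lemma}\label{lem:approx}
For $0<\eps<1$ there are fields $\phi,\bu,\mu,\xi$, defined for all $t>0$, with the following properties. The composition $\phi\in H^1(0,T;L^2)\cap L^2(H^2)$ is $\Sigma$-valued, $\partial_{\mathbf n}\phi=0$, and $\phi(0)=\phi_0$. The velocity is tangential, $\mu,\xi\in L^2(L^2)$, and $\xi\in\partial f_0(\phi)$. For almost every $t$ and all $\chi\in H^1$,
\begin{gather}
 \int_\Omega\big(\partial_tR+\nabla\cdot(R\otimes\bu)+\eps\mu\big)\cdot\chi+\int_\Omega J:\nabla\chi=0,\label{eq:A1}\\
 \eps\partial_t\phi+\beta\dot\phi-\kappa\Delta\phi-LP\phi+\xi=DR^T\mu .\label{eq:A2}
\end{gather}
Put $\sigma=\partial_t\rho+\nabla\cdot(\rho\bu)=-\eps\one\cdot\mu$. Equation~\eqref{eq:W2} holds with $\int_\Omega\sigma\bu\cdot\bw/(2\rho)$ added to $\mathcal R[\bw]$ and with right side $\iint q\nabla\cdot\bw$. Equation~\eqref{eq:W3} holds with $\iint(\frac12\sigma\bu+\eps\sum_i\partial_t\phi_i\nabla\phi_i)\cdot\bw$ added on the right. Inequality~\eqref{eq:W5} holds with the extra dissipation $\eps\|\partial_t\phi\|^2+\eps\|\mu\|^2$.
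\end{lemma}

We give these fields the index $\eps$ and let $\eps\to0$. All bounds are uniform for small $\eps$. Limits are taken along a subsequence, chosen diagonally in $T$.

\emph{Step 1: Time derivatives.}
The energy inequality bounds $\phi_\eps$ in $L^\infty(H^1)$ and $\bu_\eps$ in $L^\infty(L^2)\cap L^2(H^1)$. It also bounds $\nabla\nu_\eps$, $\beta\dot\phi_\eps$, $\sqrt\eps\,\mu_\eps$, and $\sqrt\eps\,\partial_t\phi_\eps$ in $L^2(L^2)$.

For $H$-valued $g\in H^1\cap L^\infty$, take $\chi=DR(DR^TDR)^{-1}g$ in Eq.~\eqref{eq:A1}. Since $\partial_tR+\nabla\cdot(R\otimes\bu)=DR\,\dot\phi+R\,\nabla\cdot\bu$, we get
\[
 \Big|\int_\Omega\partial_t\phi_\eps\cdot g\Big|\le C\big(\|\bu_\eps\|_{H^1}+\|\nabla\nu_\eps\|+\eps\|\mu_\eps\|\big)\big(\|g\|_{L^\infty}+\|\nabla g\|\big).
\]
The chain rule now shows, for every smooth $h$, that
\begin{equation}
 \partial_t[h(x,t,\phi_\eps,\phi_{\eps'})]\quad\text{is bounded in }L^2(X').
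 \label{eq:dt}
\end{equation}
Hence $\phi_\eps\to\phi$ in $C([0,T];L^r)$ for all finite $r$, and the bound~\eqref{eq:dt} persists when either argument is replaced by $\phi$. Let $\bu$ be the weak limit of $\bu_\eps$. Equation~\eqref{eq:A1} passes to the limit and gives Eq.~\eqref{eq:W1}. In particular, every $\phi(t)$ is a configuration with mass vector $m$.

In cases (a) and (b), $\dot\phi_\eps$ is bounded in $L^2(L^2)$. For (b) this follows from $D\rho\cdot\dot\phi_\eps=\sigma_\eps-\rho_\eps\nabla\cdot\bu_\eps$ and $\dim H=1$. In these two cases, $\partial_t\phi_\eps$ is therefore bounded in $L^2(L^{3/2})$.

\emph{Step 2: Bernoulli's law.}
Following an idea of Abels~\cite{abels}, we extract $q$ from the momentum balance per unit mass. The modified functional $\mathcal R_\eps$ satisfies
\begin{equation}
 |\mathcal R_\eps[\bw]|\le C\big(\|\bu_\eps\|_{H^1}+\|\nabla\nu_\eps\|+\|\beta\dot\phi_\eps\|+\|\sigma_\eps\|\big)\|\bw\|_X .
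 \label{eq:Rbound}
\end{equation}
For smooth $g$, solve the Neumann problem $\Delta N_g=g-\bar g$. Elliptic regularity gives $\|\nabla N_g\|_X\le C\|g\|_{L^4}$. Thus $\mathcal R_\eps[\nabla N_g]=\int_\Omega B_\eps g$, with $B_\eps$ bounded in $L^2(L^{4/3})$. Taking $\bw=\zeta\nabla N_g$ and using $\int\bu_\eps\cdot\nabla N_g=-\int\Phi_\eps g$, we find
\[
 \partial_t\Phi_\eps+q_\eps-\bar q_\eps=B_\eps,\qquad \Phi_\eps(0)=\Phi_0 .
\]
Consequently $\mu_\eps=\alpha_\eps+\partial_t\Theta_\eps$, where
\[
 \alpha_\eps=\nu_\eps-\bar\nu_\eps+B_\eps\one,\qquad
 \Theta_\eps=A_\eps-\Phi_\eps\one,\qquad A_\eps(t)=\int_0^t\bar\mu_\eps .
\]
Here $\alpha_\eps$ is bounded in $L^2(L^{4/3})$, $P\alpha_\eps$ in $L^2(H^1)$, and $\Phi_\eps$ in $L^2(H^2)$. Let $y$ be bounded, vanish for large $t$, and have $\partial_ty\in L^2(L^2)$. Integration by parts shows that $\iint\mu_\eps\cdot y$ is given by Eq.~\eqref{eq:pair} with $\alpha_\eps$ and $\Theta_\eps$.

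\emph{Step 3: The mean potentials.}
It remains to bound $A_\eps$. Since $m$ is not exceptional, Lemma~\ref{lem:cone} applies to $\mathcal K=\{\phi(t):0\le t\le T+1\}$. For small $\eps$, the matrix $b=b(\phi_\eps(t))$ stays in a fixed compact subset of $\mathcal O$. By~\eqref{eq:dt}, it is bounded in $H^1(0,T+1)$.

Let $\zeta\ge0$ equal one on $[0,T]$ and vanish near $T+1$. Test Eq.~\eqref{eq:A2} with
\[
 z=\zeta\sum_l\theta_l(b)(\phi_\eps-\psi_l).
\]
The function $y=DR(\phi_\eps)z$ has zero spatial mean, so $A_\eps$ drops out of Eq.~\eqref{eq:pair}. By~\eqref{eq:dt}, $\iint\mu_\eps\cdot y$ is then bounded. The energy bounds control all other terms except $\iint\xi_\eps\cdot z$, which must therefore be bounded too.

Each $\psi_l$ keeps a distance $\delta>0$ from the relative boundary of $\Sigma$. As in Ref.~\onlinecite{knp}, the subgradient inequality gives
\[
 \xi_\eps\cdot(\phi_\eps-\psi_l)\ge\delta|\xi_\eps|-2\max_\Sigma|f_0| .
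\]
Hence $\xi_\eps$ is bounded in $L^1(L^1)$. Returning to Eq.~\eqref{eq:A2}, we obtain for all $H$-valued $z\in H^1\cap L^\infty$
\begin{equation}
 \Big|\int_\Omega\mu_\eps\cdot DR(\phi_\eps)z\Big|\le c_\eps(t)\big(\|z\|_{L^\infty}+\|\nabla z\|\big),\qquad \int_0^Tc_\eps\le C.
 \label{eq:tang}
\end{equation}

Now let $k\in H^1(0,T;\RR^K)$ with $k(T)=0$. Put $s=b^T(bb^T)^{-1}k$ and $z=\sum_ls_l(\psi_l-\phi_\eps)$. Then $y=DR(\phi_\eps)z$ satisfies $\int_\Omega y=k$. Equations~\eqref{eq:pair}, \eqref{eq:dt}, and \eqref{eq:tang} yield
\[
 \Big|\int_0^TA_\eps\cdot k'\,\dd t\Big|\le C\|k'\|_{L^2(0,T)} .
\]
So $A_\eps$ is bounded in $L^2(0,T)$, and $\Theta_\eps$ is bounded in $L^2(H^2)$. We denote the weak limits by $\alpha$ and $\Theta=A-\Phi\one$.

\emph{Step 4: Strong convergence of $\bu_\eps$ and $\Theta_\eps$.}
The field $Z_\eps=DR(\phi_\eps)^T\Theta_\eps$ is bounded in $L^2(H^1)$. Its derivative
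\[
 \partial_tZ_\eps=DR(\phi_\eps)^T(\mu_\eps-\alpha_\eps)+\partial_t[DR(\phi_\eps)]^T\Theta_\eps
\]
is bounded in $L^1(X')$, by \eqref{eq:dt}, \eqref{eq:tang}, and the algebra property of $X$. Therefore
\begin{equation}
 Z_\eps\to Z=DR(\phi)^T\Theta\quad\text{in }L^2(L^4).
 \label{eq:Z}
\end{equation}
Since $\Theta_\eps$ is bounded in $L^2(L^\infty)$, it follows that
\begin{equation}
 DR(\phi)^T(\Theta_\eps-\Theta)\to0\quad\text{in }L^2(L^2).
 \label{eq:Z2}
\end{equation}
The component of $\Theta_\eps$ along $V$ is not yet controlled. We claim that
\begin{equation}
 \int_0^T\!\!\int_\Omega\rho_\eps\bu_\eps\cdot\nabla\Phi_\eps\to\int_0^T\!\!\int_\Omega\rho\bu\cdot\nabla\Phi .
 \label{eq:grad}
\end{equation}

In cases (a) and (b), take $\chi=\Theta_\eps$ in Eq.~\eqref{eq:A1}. All components of $\Theta_\eps$ have the gradient $-\nabla\Phi_\eps$, so the diffusion term vanishes and
\[
 \int_\Omega\rho_\eps\bu_\eps\cdot\nabla\Phi_\eps=-\int_\Omega\partial_t\phi_\eps\cdot Z_\eps-\eps\int_\Omega\mu_\eps\cdot\Theta_\eps .
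\]
By~\eqref{eq:Z} and the $L^2(L^{3/2})$ bound of Step~1, the time integral of the right side tends to $-\iint\partial_t\phi\cdot Z$. Testing the limit equation with $\Theta$ identifies this with $\iint\rho\bu\cdot\nabla\Phi$, which proves~\eqref{eq:grad}.

In case (c), let $\ell(\phi,a)$ be the distance from $DR(\phi)^Ta$ to the line spanned by $D\rho(\phi)=DR(\phi)^T\one$. It is continuous because $D\rho\neq0$. For a unit vector $a\in H$, it vanishes only if $a-s\one$ is a multiple of $V(\phi)$ for some $s$, and then $PV(\phi)\in\RR a$. By (c) and compactness, $\|\ell(\phi(t),a)\|$ has a positive lower bound for $t\le T$ and $|a|=1$. For any constant $a\in H$ and any $s\in L^2(\Omega)$, we can thus estimate first $|a|$ and then $\|s\|$, and obtain
\[
 \|a+s\one\|\le C\|DR(\phi(t))^T(a+s\one)\| .
\]
With~\eqref{eq:Z2}, this gives $\Theta_\eps\to\Theta$ in $L^2(L^2)$. By interpolation the convergence holds in $L^2(X)$, and \eqref{eq:grad} follows.

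The solenoidal part is treated as for inhomogeneous fluids~\cite{lions}. For each solenoidal $\bw\in C_c^\infty(\Omega)$, the modified Eq.~\eqref{eq:W3} bounds $\int_\Omega\rho_\eps\bu_\eps\cdot\bw$ in $H^1(0,T)$. So $\mathbb P(\rho_\eps\bu_\eps)$ converges weakly in $L^2$, uniformly in time, and hence strongly in $L^2((H^1)')$. Pairing it with $\mathbb P\bu_\eps$ and adding~\eqref{eq:grad} gives $\iint\rho_\eps|\bu_\eps|^2\to\iint\rho|\bu|^2$. Thus $\bu_\eps\to\bu$ in $L^2(L^2)$, and by interpolation $\Phi_\eps\to\Phi$ in $L^2(X)$.

Now~\eqref{eq:Z2} shows that $DR(\phi)^T(A_\eps-A)\to0$. Integrating against $\psi_l-\phi$ gives $b(\phi)^T(A_\eps-A)\to0$ in $L^2(0,T)$. Since $bb^T$ is uniformly invertible, we conclude in all three cases that
\begin{equation}
 \Theta_\eps\to\Theta\quad\text{in }L^2(X).
 \label{eq:Theta}
\end{equation}

\emph{Step 5: Strong convergence of $\nabla\phi_\eps$.}
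Multiplying Eq.~\eqref{eq:A2} by $\zeta(\psi-\phi_\eps)$ gives inequality~\eqref{eq:W4} at level $\eps$, with an error $O(\sqrt\eps)$, for every $\Sigma$-valued $\psi\in L^\infty(H^1)$. Choose $\psi=\phi$. The right side is $\iint\mu_\eps\cdot y_\eps$, where
\[
 y_\eps=\zeta DR(\phi_\eps)(\phi-\phi_\eps).
\]
Formula~\eqref{eq:pair} applies to $y_\eps$, as one sees by replacing $\phi$ with $\phi_{\eps'}$ and letting $\eps'\to0$. We have $y_\eps(0)=0$ and $y_\eps\to0$ in $L^2(L^4)$. By~\eqref{eq:dt}, $\partial_ty_\eps\rightharpoonup0$ in $L^2(X')$. In view of~\eqref{eq:Theta}, $\iint\mu_\eps\cdot y_\eps\to0$.

On the left, all terms except the gradient term tend to zero. Hence
\[
 \limsup_{\eps\to0}\iint\zeta\,\kappa\nabla\phi_\eps:\nabla(\phi_\eps-\phi)\le0,
\]
and $\phi_\eps\to\phi$ in $L^2(H^1)$.

\emph{Step 6: The limit.}
By \eqref{eq:dt} and \eqref{eq:Theta}, $\iint\mu_\eps\cdot h(x,t,\phi_\eps)\to\langle\mu,h(x,t,\phi)\rangle$ for all smooth $h$ that vanish for large $t$. Consider Eqs.~\eqref{eq:W2} and \eqref{eq:W3}, and inequality~\eqref{eq:W4} with $\psi=G(x,t,\phi_\eps)$. Each of their other terms is a product of one weakly and one strongly convergent factor in $L^2$. The penalty terms are $O(\sqrt\eps)$. All three relations therefore pass to the limit.

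Inequality~\eqref{eq:W5} follows by lower semicontinuity. Summing Eq.~\eqref{eq:W1} over the species gives $\dot\rho=-\rho\nabla\cdot\bu$. Taking $\chi=g\rho(\phi_\eps)V(\phi_\eps)$ in Eq.~\eqref{eq:A1} and passing to the limit gives Eq.~\eqref{eq:densweak}. This proves Theorem~\ref{thm:main}. \qed

\subsection{Nonexistence at exceptional masses}

Let $e_k$ be the orthonormal Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$.

\begin{theorem}\label{thm:non}
Let $K=2$ and $\beta\ge0$. There are a volume law with $D\rho\ne0$, a free energy, and smooth data with positive, exceptional masses for which no global weak solution exists.
\end{theorem}

\begin{proof}
Write $\phi=(s,1-s)$ and fix positive constants $\varrho_1\ne\varrho_2$. Let $g\ge0$ be smooth and vanish exactly on $I=[1/3,2/3]$, and set
\[
 R=(1-g(s))\,\big(\varrho_1s,\ \varrho_2(1-s)\big).
\]
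If $g$ is small in $C^1$, this law is admissible and $D\rho\neq0$. Take $f_0=0$ on $\Sigma$, and choose $L>\kappa\lambda_1$ such that $L/\kappa$ is not an eigenvalue. Let $\bu_0=0$ and $s(0)=\frac12+\delta e_1$, with $\delta>0$ so small that $s(0)$ has values in $I$. This configuration is rigid. Its energy is
\begin{equation}
 E_0=-\tfrac L4|\Omega|+\delta^2(\kappa\lambda_1-L)<-\tfrac L4|\Omega| .
 \label{eq:E0}
\end{equation}

Suppose that a global weak solution exists. Since $\rho_1/\varrho_1+\rho_2/\varrho_2=1-g(s)$, conservation of the masses forces $s\in I$ and $\bar s=\frac12$ at all times. By~\eqref{eq:W5}, $\|\bu\|$ and $\|\nabla s\|$ are bounded, and
\[
 \mathcal D=\|\bu\|_{H^1}+\|\nabla\nu\|+\|\beta\dot\phi\|\in L^2(0,\infty).
\]
Fix $k\ge1$ and put $s_k(t)=\int_\Omega se_k$. Equation~\eqref{eq:W1} gives $|s_k'|\le C\mathcal D$.

Let $\zeta\ge0$ have support in $(0,1)$ and integral one, and put $\zeta_n=\zeta(\cdot-n)$. Choose $\omega\in C_c^\infty(0,1)$ equal to one on $I$. For small $\delta'$, both maps $\psi=\phi\pm\delta'\omega(s)e_k\,(1,-1)$ are allowed in~\eqref{eq:W4}. They give
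\[
 2\int\zeta_n\Big[(\kappa\lambda_k-L)s_k+\int_\Omega\beta\dot s\,e_k\Big]\dd t=\big\langle\mu,\zeta_ne_k\,(\varrho_1,-\varrho_2)\big\rangle .
\]
Split $(\varrho_1,-\varrho_2)$ into a vector of $H$ and a multiple of $\one$. Each part contributes at most $C\int_n^{n+1}\mathcal D$ in absolute value. For the first part, use $\bar e_k=0$ and Poincar\'e's inequality. For the second, use Eq.~\eqref{eq:W2} with $\bw=-\zeta_n\nabla e_k/\lambda_k$ and the bound~\eqref{eq:Rbound} with $\sigma=0$.

Thus $\int\zeta_ns_k\,\dd t\to0$, and the bound on $s_k'$ gives $s_k(t)\to0$ as $t\to\infty$. This holds for every $k\ge1$, and $s$ is bounded in $H^1$, so $s(t)\to\frac12$ in $L^2$. But $E(t)\ge-\frac L4|\Omega|-L\|s(t)-\frac12\|^2$. For large $t$ this contradicts \eqref{eq:W5} and \eqref{eq:E0}.
\end{proof}

In this example, phase separation drives the composition out of $I$, while the volume constraint confines it to $I$. No finite mean pressure can resolve the conflict, because $V$ is constant on $I$.

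\subsection{Remarks}

Theorem~\ref{thm:main} is compatible with Ref.~\onlinecite{bdd}. With a nonadditive law, a large pressure can destroy local convexity and cause demixing. The theorem shows that the evolution remains solvable when the gradient energy is present. Additive laws, for which every configuration is rigid and the mean pressure plays no role, are not its subject.

Some questions remain open. For $\beta=0$, we do not treat densities with a critical point, or mixtures with $K\ge3$ that violate (c); these hypotheses are needed only for the compactness in Step~4. We make no claim of uniqueness. Temperature variations, wall energy, and a pressure dependence of the excess volume, which are discussed formally in Refs.~\onlinecite{wang2026,wang2024}, are not included.

\section{Conclusion}

At an interface with excess volume, the density obeys the scalar equation
\[
 \frac{\dd\rho}{\dd t}=-\rho\sum_iV_i(\phi)\,\nabla\cdot\sum_jM_{ij}(\phi)\nabla\mu_j ,
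\]
and the Gibbs--Duhem relation~\eqref{eq:GD} couples it to the momentum balance. Under the hypotheses of Theorem~\ref{thm:main}, the coupled system has solutions for all time, at any density ratio and for data of any size. These solutions conserve each mass, dissipate energy, and keep the density in its physical range. The masses that must be excluded form a null set, and on that set global existence can fail.

\section*{Appendix A: Construction of the penalized solutions}

We prove Lemma~\ref{lem:approx} with $\eps$ fixed. The term $\eps\mu$ is a variant of the penalty method~\cite{temam}. The correction $\sigma\bu/2$ preserves the energy balance, as in Ref.~\onlinecite{ab}.

\emph{Galerkin system.}
Extend $R$ smoothly to the hyperplane $\one\cdot\phi=1$, so that it is constant outside a compact set and $\rho$ stays bounded away from zero. Extend $M$, $\eta$, and $\tilde\eta$ by the nearest-point projection onto $\Sigma$. Replace $f_0$ by its Moreau envelope
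\[
 f_N(\phi)=\min_{z\in\Sigma}\Big[f_0(z)+\tfrac{\lambda_N}2|\phi-z|^2\Big],
\]
which is convex and has a Lipschitz gradient. Let $\Pi_N$ project onto the span of $e_0,\dots,e_N$. For every configuration $\psi$,
\begin{equation}
 \int_\Omega f_N(\Pi_N\psi)\le\int_\Omega f_0(\psi)+\tfrac12\|\nabla(\psi-\Pi_N\psi)\|^2 .
 \label{eq:moreau}
\end{equation}
Choose linearly independent, smooth, tangential fields $\bw_1,\bw_2,\dots$ whose span is dense in the space $Y$ of tangential $W^{1,10/3}$ fields.

We seek $\phi=\Pi_N\phi$ with $\one\cdot\phi=1$, and $\bu$ in the span of $\bw_1,\dots,\bw_N$. Their initial values are the $L^2$-projections of the data. The potentials $\mu$ are defined by Eq.~\eqref{eq:A1}, which the Lax--Milgram lemma solves in $\{\mu\in L^2:P\mu\in H^1\}$. In particular, $\sigma=-\eps\one\cdot\mu$ holds exactly. We impose the $\Pi_N$-projection of Eq.~\eqref{eq:A2} with $\xi=Df_N(\phi)$. For $\bw=\bw_1,\dots,\bw_N$, we also impose
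\begin{multline}
 \frac{\dd}{\dd t}\int_\Omega\rho\bu\cdot\bw-\int_\Omega\rho\bu\otimes\bu:\nabla\bw+\mathfrak a(\bu,\bw)\\
 =\int_\Omega\Big[\tfrac12\sigma\bu\cdot\bw-\beta\dot\phi\cdot(\bw\cdot\nabla\phi)+\mu\cdot\nabla\cdot(R\otimes\bw)\Big].
 \label{eq:gal}
\end{multline}

The potentials are affine in $\partial_t\phi$. After they are eliminated, the coefficient of $\partial_t\phi$ is
\[
 \eps+\beta+\Pi_NDR^T(\eps-\nabla\cdot M\nabla)^{-1}DR ,
\]
which is positive definite and continuous in $\phi$. The mass matrix in Eq.~\eqref{eq:gal} is also positive definite. Peano's theorem therefore gives a local solution.

Test the three equations with $\mu$, $\partial_t\phi$, and $\bu$, and add. The result is~\eqref{eq:W5} as an equality, with $f_N$ in place of $f_0$ and with the extra dissipation $\eps\|\partial_t\phi\|^2+\eps\|\mu\|^2$. We have $f_N\ge\min f_0+\frac12\lambda_N\operatorname{dist}(\cdot,\Sigma)^2$, so for large $N$ the energy is coercive and the solution is global. By~\eqref{eq:moreau}, the upper limit of the initial energies is at most $E_0$.

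\emph{The limit $N\to\infty$.}
Test the projected Eq.~\eqref{eq:A2} with $-\Delta\phi_N$. The term containing $Df_N$ is nonnegative by monotonicity. Hence $\phi_N$ is bounded in $L^2(H^2)$, and then $\Pi_NDf_N(\phi_N)$ is bounded in $L^2(L^2)$. Along a subsequence, the latter converges weakly to some $\xi$, and $\phi_N\to\phi$ in $C([0,T];L^2)\cap L^2(H^1)$. The lower bound on $f_N$ shows that $\phi$ is $\Sigma$-valued.

For $\Sigma$-valued $\psi\in L^2(H^1)$, convexity gives
\[
 \iint\Pi_NDf_N(\phi_N)\cdot(\psi-\phi_N)\le\iint\big[f_N(\Pi_N\psi)-f_N(\phi_N)\big].
\]
By~\eqref{eq:moreau} and Fatou's lemma, $\iint\xi\cdot(\psi-\phi)\le\iint[f_0(\psi)-f_0(\phi)]$. By density, $\xi\in\partial f_0(\phi)$ almost everywhere.

Equation~\eqref{eq:gal} bounds each $\int_\Omega\rho_N\bu_N\cdot\bw_k$ in $H^1(0,T)$. As in Step~4, $\rho_N\bu_N$ converges strongly in $L^2((H^1)')$, and so $\bu_N\to\bu$ in $L^2(L^2)$. These convergences give Eqs.~\eqref{eq:A1} and \eqref{eq:A2}, the energy inequality, and the time-integrated form of Eq.~\eqref{eq:gal}.

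\emph{The two momentum balances.}
By interpolation, $\bu$ and $\nabla\phi$ belong to $L^{10/3}(\Omega\times(0,T))$. Since $Y\subset L^\infty$, the integrated Eq.~\eqref{eq:gal} extends by density to test fields in $H^1(0,T;L^2)\cap L^{10/3}(Y)$ that vanish near $T$. For smooth tangential $\bw$, the field $\bw/\rho$ is of this kind. Inserting it and using $\dot\rho=\sigma-\rho\nabla\cdot\bu$ gives the stated form of Eq.~\eqref{eq:W2}.

If $\nabla\cdot\bw=0$, apply Lemma~\ref{lem:GD} with $g=\eps\partial_t\phi+\beta\dot\phi$. Because $\mathsf C\mathbf n=0$ on $\Gamma$,
\[
 \int_\Omega\mu\cdot\nabla\cdot(R\otimes\bw)=\int_\Omega\big[g\cdot(\bw\cdot\nabla\phi)+\mathsf C:\nabla\bw\big].
\]
Substituting this into Eq.~\eqref{eq:gal} gives the stated form of Eq.~\eqref{eq:W3}. \qed

\begin{thebibliography}{18}

\bibitem{wang2026}
F.~Wang, Density evolution at fluid--fluid interfaces from a generalized Gibbs--Duhem relation, arXiv:2607.11988 (2026).

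\bibitem{wang2024}
F.~Wang, Compressible and immiscible fluids with arbitrary density ratios: diffuse interface theory, arXiv:2406.19786.

\bibitem{lt}
J.~Lowengrub and L.~Truskinovsky, Quasi-incompressible Cahn--Hilliard fluids and topological transitions, \emph{Proc. R. Soc. Lond. A} \textbf{454}, 2617 (1998).

\bibitem{toth}
G.~I. T\'oth, Phase-field modeling of isothermal quasi-incompressible multicomponent liquids, arXiv:1608.02218 (2016).

\bibitem{abels}
H.~Abels, Existence of weak solutions for a diffuse interface model for viscous, incompressible fluids with general densities, \emph{Commun. Math. Phys.} \textbf{289}, 45 (2009).

\bibitem{fei}
M.~Fei, X.~Fei, Y.~Liu, and H.~Wu, Global weak solutions to a diffuse-interface model for quasi-incompressible two-phase flows with unmatched densities and singular potential, arXiv:2604.26660 (2026).

\bibitem{flm}
E.~Feireisl, Y.~Lu, and J.~M\'alek, On PDE analysis of flows of quasi-incompressible fluids, \emph{Z. Angew. Math. Mech.} \textbf{96}, 491 (2016).

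\bibitem{druet}
P.-\'E. Druet, Global-in-time existence for liquid mixtures subject to a generalised incompressibility constraint, \emph{J. Math. Anal. Appl.} \textbf{499}, 125059 (2021).

\bibitem{ab}
H.~Abels and D.~Breit, Weak solutions for a non-Newtonian diffuse interface model with different densities, \emph{Nonlinearity} \textbf{29}, 3426 (2016).

\bibitem{bdd}
D.~Bothe, W.~Dreyer, and P.-\'E. Druet, Multicomponent incompressible fluids: An asymptotic study, arXiv:2104.08628 (2021).

\bibitem{gurtin}
M.~E. Gurtin, Generalized Ginzburg--Landau and Cahn--Hilliard equations based on a microforce balance, \emph{Physica D} \textbf{92}, 178 (1996).

\bibitem{cl}
P.~M. Chaikin and T.~C. Lubensky, \emph{Principles of Condensed Matter Physics} (Cambridge University Press, 1995), Chap.~8.

\bibitem{amw}
D.~M. Anderson, G.~B. McFadden, and A.~A. Wheeler, Diffuse-interface methods in fluid mechanics, \emph{Annu. Rev. Fluid Mech.} \textbf{30}, 139 (1998).

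\bibitem{zk}
J.~Zowe and S.~Kurcyusz, Regularity and stability for the mathematical programming problem in Banach spaces, \emph{Appl. Math. Optim.} \textbf{5}, 49 (1979).

\bibitem{simon}
J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} \textbf{146}, 65 (1987), Corollary~4.

\bibitem{knp}
N.~Kenmochi, M.~Niezg\'odka, and I.~Paw{\l}ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, \emph{J. Differential Equations} \textbf{117}, 320 (1995).

\bibitem{lions}
P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models} (Oxford University Press, 1996).

\bibitem{temam}
R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis} (North-Holland, 1977).

\end{thebibliography}
\end{document}
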